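\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Bad Projections via Minimal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

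\begin{document}
\maketitle

\begin{abstract}
A linear space of symmetric matrices is bad if the projection it defines maps
the positive semidefinite cone onto a cone that is not closed.
Jiang and Sturmfels decomposed the Zariski closure of the set of bad spaces
into coisotropic hypersurfaces, and they identified their degrees.
We give a short and self-contained proof of their theorem.
Working with semidefinite matrices of minimal rank, we replace Pataki's
characterization of badness, and the case analysis built on it,
by dimension counts.
\end{abstract}

\section{Introduction}
\label{sec1}

Let $\SSS^n$ be the space of real symmetric $n\times n$ matrices, or of
quadratic forms in $x_1,\ldots,x_n$, with the inner product
$A\circ B=\mathrm{trace}(AB)$. We abbreviate
\[ t(m)=\binom{m+1}{2} \qquad\text{and}\qquad N=t(n)=\dim\SSS^n . \]
The positive semidefinite (PSD) matrices form a self-dual cone $\SSS^n_+$.
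A subspace $\cL\subset\SSS^n$ of dimension $k$ determines a linear map onto
its dual space,
\[ \pi:\SSS^n\to\cL^\vee,\qquad \pi(Z)(A)=A\circ Z , \]
whose kernel is $\cL^\perp$. One calls $\cL$ \emph{bad} if the convex cone
$K=\pi(\SSS^n_+)$ fails to be closed.

\begin{example}[$n=3$] \label{ex:intro}
Let $\cL$ have the basis $x_1^2,\ x_2^2-x_3^2,\ 2x_2x_3$. Then $K$ is the
closed half-space $\{z_1\ge0\}$ in $\RR^3$. If we append $2x_1x_2$ to this
basis, then $\cL$ becomes bad:
\[ K\,=\,\{z_1>0\}\,\cup\,\{z_1=z_4=0\}\,\subset\,\RR^4 . \]
In both cases, the PSD matrices that map into the hyperplane $\{z_1=0\}$ form
a face of dimension three. Since $\pi$ kills $\diag(0,1,1)$, the image of that
face has dimension two. This is enough to fill the hyperplane for $k=3$, but
not for $k=4$.
\end{example}

Bad subspaces are responsible for failures of strong duality in semidefinite
programming. Pataki \cite{Pat17,Pat19} characterized them in terms of a PSD
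matrix of maximal rank in $\cL$, and Pataki and Touzov \cite{PT} gave an
echelon form. Jiang and Sturmfels \cite{JS} introduced the variety
$\Bad_{k,n}$, the Zariski closure of the set of bad subspaces in the complex
Grassmannian $\Gr(k,\SSS^n)$. Their main result \cite[Theorem~11]{JS} says
that $\Bad_{k,n}$ is a hypersurface, with one component for each integer $s$
in the range
\begin{equation}\label{eq:range}
 t(n-s)\,<\,k\,\le\,N-t(s).
\end{equation}
That component is a coisotropic hypersurface of the variety of matrices of
rank at most $s$, and its degree is the algebraic degree of semidefinite
programming \cite{NRS}. Jiang, Kohn and Winter \cite{JKW} applied this theorem
to maximum likelihood estimation.

The only earlier proof we know is the one in \cite{JS}. It starts from
Pataki's characterization. It separates the subspaces for which the maximal
ranks of PSD matrices in $\cL$ and $\cL^\perp$ add up to $n$ from those for
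which they do not, and it has two further cases for ranks below and above the
range \eqref{eq:range}. These four situations are related by deforming $\cL$
and by projective duality. Codimension and degree are taken from
\cite{Kohn} and \cite{NRS}.

The purpose of this note is to give a simpler proof. We choose nonzero PSD
matrices in $\cL$ and $\cL^\perp$ of \emph{minimal} rank. The rank reduction
argument of Barvinok \cite{Bar} and Pataki \cite{Pat98} then bounds both ranks,
and the count in Example~\ref{ex:intro} makes one of the bounds strict when
$\cL$ is bad. This places every bad subspace, however degenerate, on one of the
asserted components. The same count, read backwards, produces enough bad
subspaces. No characterization of badness is needed, and the four situations
are never distinguished.

We proceed in three sections. Section~\ref{sec2} contains the two dimension
counts. In Section~\ref{sec3} we state the result of Jiang and Sturmfels, as
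Theorem~\ref{thm:main}, and we derive the decomposition of $\Bad_{k,n}$.
A reader who is content to quote codimension and degree, as in \cite{JS}, can
stop there. Section~\ref{sec4} proves these two assertions directly as well.

\section{Bad By Dimension Count}
\label{sec2}

For a symmetric matrix $X$, let
$F_X=\{V\in\SSS^n:\im V\subseteq\im X\}$. This linear space has dimension
$t(\rank X)$. If $XY=0$ then $F_X$ is orthogonal to $F_Y$.
We use two facts about a nonzero PSD matrix $X$.
\begin{itemize}
\item[(a)] If $Y$ is PSD and $X\circ Y=0$, then $XY=0$.
\item[(b)] For each $V\in F_X$ there is $\lambda\in\RR$ such that
$V+\lambda X$ is PSD and has smaller rank than $X$.
\end{itemize}
Fact (a) holds because $X\circ Y=\|X^{1/2}Y^{1/2}\|^2$. For (b), apply a
congruence that turns $X$ into $\diag(I_r,0)$, and let $-\lambda$ be the least
eigenvalue of the upper left $r\times r$ block of $V$.

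We also need to know that the intervals for $k$ in \eqref{eq:range} leave no
gaps as $s$ varies. Note that \eqref{eq:range} forces $1\le s\le n-1$.

\begin{lemma}\label{lem:gaps}
Let $r,p\ge1$ satisfy $r+p\le n$ and $t(p)<k\le N-t(r)$. Then
\eqref{eq:range} holds for some $s$ with $r\le s\le n-p$.
\end{lemma}

\begin{proof}
Take the least $s\ge r$ with $t(n-s)<k$. Then $s\le n-p\le n-1$. If $s=r$ we
are done. Otherwise $s\ge2$, and minimality gives
\[ k\,\le\, t(n-s+1)\,=\,t(n-s)+(n-s+1)\,\le\, t(n-s)+s(n-s)\,=\,N-t(s).
\qedhere \]
\end{proof}

The next proposition is the key step. Its proof opens with a classical
closedness argument; compare \cite[Theorem~9.1]{Rock}.

\begin{proposition}\label{prop:necessary}
If $\cL$ is bad, then there are nonzero matrices $X\in\cL$ and
$Y\in\cL^\perp$, and an integer $s$ in the range \eqref{eq:range}, such that
$XY=0$, $\rank X\le s$ and $\rank Y\le n-s$.
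\end{proposition}

\begin{proof}
The convex cone $K$ is not all of $\cL^\vee$, so it lies in a half-space
$\{z:z(A)\ge0\}$ with $0\ne A\in\cL$. By self-duality, $A$ is PSD.
Next, take PSD matrices $Z_i$ such that $\pi(Z_i)$ converges to a point outside
$K$. No subsequence of $(Z_i)$ converges, so $\|Z_i\|\to\infty$, and every
limit point of $Z_i/\|Z_i\|$ lies in $\ker\pi=\cL^\perp$.
Thus both $\cL$ and $\cL^\perp$ contain nonzero PSD matrices.

Among these, choose $X\in\cL$ and $Y\in\cL^\perp$ of minimal ranks $r$ and $p$.
By (a), we have $XY=0$, and hence $r+p\le n$. By (b) and minimality,
\begin{equation}\label{eq:lines}
 \cL\cap F_X=\RR X \qquad\text{and}\qquad \cL^\perp\cap F_Y=\RR Y .
\end{equation}
The first equation shows that $\cL+F_X$ has dimension $k+t(r)-1$. This space
lies in the hyperplane $Y^\perp$, so $k\le N-t(r)$.

The second equation shows that $\pi(F_Y)$ has dimension $t(p)-1$. This space
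lies in the hyperplane $H=\{z\in\cL^\vee:z(X)=0\}$. It also lies in $K$, by (b)
and because $\pi(Y)=0$. But $K$ does not contain $H$: otherwise it would be the
preimage of a convex cone in the line $\cL^\vee/H$, and hence closed.
Therefore $\pi(F_Y)\ne H$, which means $t(p)<k$.
Lemma~\ref{lem:gaps} now supplies $s$.
\end{proof}

\begin{example}[$n=4$, $k=2$]
The span of $x_1^2$ and $x_1x_2$ is bad. The maximal ranks of PSD matrices in
$\cL$ and $\cL^\perp$ are $1$ and $3$. They point to $s=1$, which violates
\eqref{eq:range}. The minimal ranks are $r=p=1$, and Lemma~\ref{lem:gaps}
returns the correct value $s=3$.
\end{example}

For the opposite direction, we fix $1\le s\le n-1$ and we set
\[ P=\diag(I_s,0)\qquad\text{and}\qquad Q=\diag(0,I_{n-s}). \]
The following sufficient condition is a special case of Pataki's criterion
\cite{Pat19}. We prove it by the count in Example~\ref{ex:intro}.

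\begin{proposition}\label{prop:sufficient}
If $\,\cL\cap F_P=\RR P$ and $Q\in\cL^\perp$ and $k>t(n-s)$, then $\cL$ is bad.
\end{proposition}

\begin{proof}
Let $H=\{z\in\cL^\vee:z(P)=0\}$. By (a), a PSD matrix $Z$ with $\pi(Z)\in H$
lies in $F_Q$. Hence $K\cap H\subseteq\pi(F_Q)$. Since $\pi(Q)=0$, we have
$\dim\pi(F_Q)\le t(n-s)-1<\dim H$. So $K$ does not contain $H$.

However, the closure of $K$ does. Each $z\in H$ vanishes on $\cL\cap F_P$, so
it extends to a linear form on $\SSS^n$ that vanishes on $F_P$. In other words,
$z=\pi(Z)$ for a matrix $Z$ whose upper left $s\times s$ block is zero.
Given $\epsilon>0$, the Schur complement shows that $Z+\epsilon P+\lambda Q$ is
positive definite for large $\lambda$. Thus $z+\epsilon\,\pi(P)\in K$ for all
$\epsilon>0$.
\end{proof}

\section{The Bad Variety}
\label{sec3}

We now pass to complex matrices. We keep the symbol $\SSS^n$, we extend $\circ$
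bilinearly, and we identify a real subspace with its complexification.
For $1\le s\le n-1$, the matrices of rank at most $s$ form a variety
$\cX_s\subset\PP(\SSS^n)$ of codimension $c=t(n-s)$. Its regular points are the
matrices of rank $s$. At such a point $X$, let $T_X\subset\SSS^n$ be the
tangent space to the affine cone over $\cX_s$. For instance, $T_P$ consists of
the matrices whose lower right $(n-s)\times(n-s)$ block is zero. By congruence,
\begin{equation}\label{eq:normal}
 T_X^\perp\,=\,\{Y\in\SSS^n: XY=0\}.
\end{equation}
For $k\ge c$, the \emph{coisotropic variety} $\Ch_{k-c}(\cX_s)$ of
\cite{GKZ,Kohn} is the Zariski closure of
\begin{equation}\label{eq:ch}
 \bigl\{\,\cL\in\Gr(k,\SSS^n)\,:\ \dim(\cL\cap T_X)>k-c\
 \text{ for some $X\in\cL$ of rank $s$}\,\bigr\}.
\end{equation}
The dimension in \eqref{eq:ch} is that of a vector space.

\begin{theorem}[Jiang and Sturmfels]\label{thm:main}
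Let $2\le k\le N-1$. Then $\Bad_{k,n}$ is a hypersurface in $\Gr(k,\SSS^n)$,
namely
\begin{equation}\label{eq:union}
 \Bad_{k,n}\,=\,\bigcup_s\,\Ch_{k-c}(\cX_s),
\end{equation}
where $s$ runs through the range \eqref{eq:range} and $c=t(n-s)$.
Each member of this union is an irreducible hypersurface, and its irreducible
equation has degree $\delta(k,n,s)$ in the Pl\"ucker coordinates.
\end{theorem}

The union is nonempty, by Lemma~\ref{lem:gaps} with $r=p=1$. For the trivial
values $k=1$ and $k=N$, the range \eqref{eq:range} is empty, so there are no
bad subspaces by Proposition~\ref{prop:necessary}.

Let us explain the number $\delta(k,n,s)$. Consider the variety of
complementary pairs
\[ \cC_s\,=\,\bigl\{(X,Y)\in\PP(\SSS^n)^2\,:\ XY=0,\ \rank X\le s,\
   \rank Y\le n-s\bigr\}. \]
Let $\cV\subset\cU$ be a generic flag in $\SSS^n$ with $\dim\cV=k-1$ and
$\dim\cU=k+1$. The \emph{algebraic degree of semidefinite programming}
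$\delta(k,n,s)$ is the number of pairs $(X,Y)\in\cC_s$ with $X\in\cU$ and
$Y\in\cV^\perp$; see \cite[Section~3]{NRS}.

All parts of Theorem~\ref{thm:main} will be read off from the incidence variety
\[ \cI_s\,=\,\bigl\{(X,Y,\cL)\in\cC_s\times\Gr(k,\SSS^n)\,:\
   X\in\cL\subseteq Y^\perp\bigr\} \]
and its projection $\rho:\cI_s\to\Gr(k,\SSS^n)$. We write $\cI_s^\circ$ for the
open subset where $\rank X=s$ and $\rank Y=n-s$. An element $g\in\GL(n,\CC)$
acts by $(X,Y,\cL)\mapsto(gXg^T,\,g^{-T}Yg^{-1},\,g\cL g^T)$.
The next lemma collects known facts. The geometry of $\cC_s$ is found in
\cite[Section~3]{NRS}, and $\cI_s$ is used in \cite[Section~4]{JS} to compute
equations.

\begin{lemma}\label{lem:incidence}
Let $s$ satisfy \eqref{eq:range}. The variety $\cI_s$ is irreducible of
dimension $k(N-k)-1$. The subset $\cI_s^\circ$ is smooth and dense, and it
consists of the translates of the triples $(P,Q,\cL)\in\cI_s$ under
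$\GL(n,\CC)$. The image of $\rho$ is $\Ch_{k-c}(\cX_s)$, which is therefore
irreducible.
\end{lemma}

\begin{proof}
The pairs in $\cC_s$ with ranks $s$ and $n-s$ form the orbit of $(P,Q)$.
Indeed, once $X=P$, the matrix $Y$ is supported on the lower right block, and
we can normalize that block. Given any $(X,Y)\in\cC_s$, choose an
$s$-dimensional space $W$ with $\im X\subseteq W\subseteq\ker Y$, and a pair
$(X',Y')$ in the orbit with $\im X'=W=\ker Y'$. Then
$(X+\epsilon X',Y+\epsilon Y')$ is in the orbit for all but finitely many
$\epsilon$. So the orbit is dense, and $\cC_s$ is irreducible of dimension
$\dim\cX_s+(c-1)=N-2$. Now, $\cI_s$ is a bundle over $\cC_s$ whose fiber
$\Gr(k-1,Y^\perp/\CC X)$ has dimension $(k-1)(N-k-1)$. This proves the
assertions about $\cI_s$ and $\cI_s^\circ$.

The inequality in \eqref{eq:ch} says that $\cL+T_X\ne\SSS^n$. By
\eqref{eq:normal}, this means that $XY=0$ for some nonzero $Y\in\cL^\perp$.
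Hence \eqref{eq:ch} is the image of the dense open subset $\{\rank X=s\}$ of
the projective variety $\cI_s$, and its closure is $\rho(\cI_s)$.
\end{proof}

\begin{proof}[Proof of the decomposition \eqref{eq:union}]
By Proposition~\ref{prop:necessary}, every bad subspace lies in
$\rho(\cI_s)=\Ch_{k-c}(\cX_s)$ for some $s$ in the range \eqref{eq:range}.
This gives one inclusion.

Conversely, fix $s$ in that range and consider
\[ \cG\,=\,\{\cL:P\in\cL\subseteq Q^\perp\}\,\simeq\,\Gr(k-1,\,Q^\perp/\CC P). \]
The subspace $F_P/\CC P$ of $Q^\perp/\CC P$ has dimension $t(s)-1$, and
$(k-1)+(t(s)-1)\le N-2$ by \eqref{eq:range}. Hence $\cL\cap F_P=\CC P$ on a
nonempty Zariski open subset of $\cG$. The real points of that subset are
Zariski dense in $\cG$, and they are bad by
Proposition~\ref{prop:sufficient}. Thus $\cG\subseteq\Bad_{k,n}$.
The group $\GL(n,\RR)$ preserves the PSD cone, so it preserves badness, and it
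is Zariski dense in $\GL(n,\CC)$. Therefore $\Bad_{k,n}$ contains
$\GL(n,\CC)\cdot\cG=\rho(\cI_s^\circ)$, and hence also its closure
$\Ch_{k-c}(\cX_s)$.
\end{proof}

\section{Codimension and Degree}
\label{sec4}

Fix $s$ in the range \eqref{eq:range} and write $\Sigma=\Ch_{k-c}(\cX_s)$.
It remains to show that $\Sigma$ is a hypersurface of degree $\delta(k,n,s)$.
In \cite{JS} this is deduced from Kohn's results on polar degrees
\cite[Corollary~6 and Theorem~9]{Kohn} together with \cite{NRS}.
Our direct argument borrows two ideas. The first is that a subspace touching a
convex cone typically determines its ray of contact, as in the work of
Amelunxen and B\"urgisser \cite{AB} on cones with smooth boundary. The second
is that the conormal vectors of a coisotropic hypersurface have rank one; see
\cite[Section~4.3]{GKZ} and \cite[Section~5]{Kohn}.

\begin{proposition}\label{prop:birational}
The variety $\Sigma$ has codimension one in $\Gr(k,\SSS^n)$, and a generic
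point of $\Sigma$ has exactly one preimage under $\rho$.
\end{proposition}

\begin{proof}
Let $M$ be the set of real triples in $\cI_s^\circ$ such that $X$ and $Y$ are
PSD, up to scaling, and \eqref{eq:lines} holds. It is open in the real locus of
$\cI_s^\circ$, for the Euclidean topology, because the ranks of $X$ and $Y$ are
constant there. It contains $(P,Q,\cL)$ for generic real $\cL\in\cG$.
Indeed, the first equation in \eqref{eq:lines} was derived above from
$k\le N-t(s)$, and the second follows in the same way from $N-k\le N-t(n-s)$.
So $M$ is a real manifold of dimension $k(N-k)-1$.

The map $\rho$ is injective on $M$. For if $(X,Y,\cL)\in M$, then by (a) the
image of any PSD matrix in $\cL$ lies in $\ker Y=\im X$, so that matrix is a
multiple of $X$ by \eqref{eq:lines}. Likewise, $\cL^\perp$ determines $Y$.
By the constant rank theorem, the differential of $\rho|_M$ is injective at
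some point. So is its complexification, which is the differential $d\rho$ on
$\cI_s^\circ$. Hence $\dim\Sigma=\dim\cI_s=k(N-k)-1$.

The triples that lie outside $\cI_s^\circ$, or at which $d\rho$ is not
injective, form a proper closed subset of $\cI_s$. Its image has smaller
dimension than $\Sigma$. Let $\cL$ be a smooth point of $\Sigma$ outside that
image, and let $(X,Y,\cL)$ be any preimage. At this triple, $d\rho$ maps onto
the tangent space of $\Sigma$ at $\cL$, which is a hyperplane in
$\mathrm{Hom}(\cL,\SSS^n/\cL)$. Take a curve $(X(\tau),Y(\tau),\cL(\tau))$ in
$\cI_s^\circ$ through the triple, and let $\varphi:\cL\to\SSS^n/\cL$ be the
velocity of $\cL(\tau)$ at $\tau=0$. Then $\varphi(X)$ is the class of
$X'(0)\in T_X$, so $Y\circ\varphi(X)=0$ by \eqref{eq:normal}.
The tangent hyperplane is therefore cut out by the nonzero tensor
\[ X\otimes Y\,\in\,\cL\otimes\cL^\perp\,=\,\mathrm{Hom}(\cL,\SSS^n/\cL)^\vee . \]
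Hence it determines both $X$ and $Y$ up to scaling.
\end{proof}

In particular, $\Sigma$ determines $s=\rank X$, so the hypersurfaces in
\eqref{eq:union} are distinct.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Only the degree is left. An irreducible hypersurface in a Grassmannian is
defined by one irreducible form in the Pl\"ucker coordinates. The degree of
that form is the number of points in which the hypersurface meets a generic
pencil $\Lambda=\{\cL:\cV\subset\cL\subset\cU\}$, where $\dim\cV=k-1$ and
$\dim\cU=k+1$ \cite[Chapter~3, Proposition~2.1]{GKZ}. A generic pencil avoids
any given subvariety of codimension at least two. By
Proposition~\ref{prop:birational}, the degree of $\Sigma$ is thus the number of
triples $(X,Y,\cL)\in\cI_s$ with $\cL\in\Lambda$.

Each such triple satisfies $X\in\cU$ and $Y\in\cV^\perp$. Conversely, a pair
$(X,Y)\in\cC_s$ with these two properties satisfies
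\[ \cV\,\subseteq\,\cV+\CC X\,\subseteq\,\cU\cap Y^\perp\,\subseteq\,\cU . \]
The two middle spaces have dimension at most $k$ and at least $k$ respectively,
so some $\cL\in\Lambda$ lies between them. It is unique unless they equal $\cV$
and $\cU$, and that would force $\Lambda\subseteq\Sigma$. Our triples are
therefore in bijection with the pairs counted by $\delta(k,n,s)$.
\end{proof}

\end{document}
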